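\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{indentfirst}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\begin{document}

\title{A short proof of $L^2$-well-posedness for stochastic reaction-diffusion equations with logarithmic drifts driven by space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $W$ be a space-time white noise, let $b$ grow at most like $|z|\log|z|$, and consider
\[
\partial_t u=\tfrac12\partial_{xx}u+b(u)+\sigma(u)\dot W,\qquad u(0)=u_0\in L^2([0,1]),
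\]
with Dirichlet boundary conditions. Shang, Wang and Zhang proved weak existence and pathwise uniqueness for this equation in $C([0,T],L^2([0,1]))$. We deduce both results from one elementary lemma, which says that the $L^2$-norm of a heat convolution is unlikely to reach a rapidly increasing deterministic barrier. A large barrier gives existence and a small barrier gives uniqueness. No Gronwall-type inequality and no moment of the solution is used. The proof also allows $\sigma$ to grow linearly.
\end{abstract}

\section{Introduction}

We study the stochastic partial differential equation
\begin{equation}\label{spde}
\begin{cases}
\partial_t u(t,x)=\frac12\partial_{xx}u(t,x)+b(u(t,x))+\sigma(u(t,x))\dot W(t,x),\\
u(t,0)=u(t,1)=0,\\
u(0,x)=u_0(x),
\end{cases}
\end{equation}
for $t>0$ and $x\in[0,1]$. Here $W$ is a space-time white noise relative to a filtration that satisfies the usual conditions. The initial value is only square integrable, and the drift may grow like $|z|\log|z|$ with no sign condition.

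This growth is close to the largest possible. Fern\'andez Bonder and Groisman \cite{BG} showed that, with additive noise, a nonnegative convex drift satisfying $\int^\infty dz/b(z)<\infty$ causes blow-up; see \cite{FN} for a converse. Dalang, Khoshnevisan and Zhang \cite{DKZ} proved that $L^2$-valued solutions cannot blow up if $|b(z)|=O(|z|\log|z|)$ and $\sigma$ is bounded, but left their existence open. Shang and Zhang treated logarithmic drifts with a single driving Brownian motion in \cite{SZ1}, and with white noise on the real line and continuous initial values in \cite{SZ2}.

In \cite{SWZ}, Shang, Wang and Zhang established the $L^2$-well-posedness of \eqref{spde} for locally log-Lipschitz $b$ and Lipschitz $\sigma$ of sublinear growth. Their proof uses three Gronwall-type inequalities, increment estimates for the heat kernel, Jensen-type estimates of the logarithmic terms, and the factorization method. It needs moment bounds of both high and low order for stochastic convolutions, and an iteration over short time intervals. Foondun, Khoshnevisan and Nualart \cite{FKN} used a truncation in weighted supremum norms to treat locally Lipschitz $b$ of the same growth and bounded Lipschitz $\sigma$. Agresti, Germ and Veraar \cite{AGV} reached rougher initial values and unbounded $\sigma$ by combining maximal regularity with \cite{DKZ}. The last two works assume that $b$ is locally Lipschitz, which excludes $b(z)=z\log|z|$.

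In this article we give a short proof of the two main theorems of \cite{SWZ}. The inequality $\log_+r\le\ell+re^{-\ell}$ splits the drift into a part with slope of order $\ell$ and a remainder, which we measure in $L^1$. We take $\ell=|\log R(t)|$, where $R$ solves $R'=KR|\log R|$, and follow an $L^2$-norm until it reaches the barrier $R$. Up to that time, the first part of the drift and the initial value together contribute at most $R/2$. The remainder and the noise coefficient are of order $R$, and their convolutions with the heat kernel are much smaller than $R$ when $R'/R$ is large. The equation for $R$ has the two families of solutions
\[
R(t)=\exp\big(\lambda e^{Kt}\big)\qquad\text{and}\qquad R(t)=\exp\big(-\lambda e^{K(T-t)}\big).
\]
As $\lambda\to\infty$, the first family bounds a solution, and the second forces the difference of two solutions to vanish. Both work on all of $[0,T]$ at once. Apart from basic properties of stochastic integrals, we only use the scalar Burkholder--Davis--Gundy (BDG) inequality and the theorems of Kolmogorov, Arzel\`a--Ascoli and Prokhorov. In particular, we quote no existence theorem for stochastic equations, and need neither Skorokhod's representation theorem nor the Yamada--Watanabe theorem.

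Several ingredients are borrowed. Comparison with an ordinary differential equation is the idea behind Osgood's criterion, and trading a logarithm for a free parameter is familiar from Yudovich's uniqueness argument \cite{Y}. The closest probabilistic method is that of Salins \cite{S1}, who excludes blow-up in the supremum norm by estimating the probabilities of successive level crossings. Time-dependent weights adapted to superlinear drifts appear in \cite{S2,SZ2}. Studying a stochastic convolution through its Fourier modes is classical \cite{W,IMMTZ}, and so is estimating it pathwise after an integration by parts; see e.g.\ \cite{PV}. Our approximations are Tonelli's delayed ones, used for stochastic equations in \cite{BM}. The passage to the limit follows Skorokhod \cite{Sk}, and the use of pairs of subsequences follows \cite{GK}. Our contribution is the barrier estimate, Lemma \ref{barrier}, and its use for both theorems.

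Section 2 contains the hypotheses and the results, and Section 3 the elementary tools. In Section 4 we prove the barrier estimate and an a priori bound. Existence is proved in Section 5 and uniqueness in Section 6. The Appendix justifies a passage to the limit in stochastic integrals.

Conventions. We fix $T>0$ and write $L^p=L^p([0,1])$, $\langle f,g\rangle=\int_0^1fg\,dx$ and $\log_+r=\log(1\vee r)$. The space $E=C([0,T],L^2)$ carries the supremum norm $\|\cdot\|_E$. Time variables range over $[0,T]$, and $\inf\emptyset=\infty$. The constant $C_T$ depends only on $T$ and may differ between occurrences.

\section{Statement of main results}

Put $e_k(x)=\sqrt2\sin(k\pi x)$ and $\mu_k=k^2\pi^2/2$ for $k\ge1$. The Dirichlet heat semigroup $P_t$ is a strongly continuous contraction semigroup on $L^2$ with kernel
\[
p_t(x,y)=\sum_{k\ge1}e^{-\mu_kt}e_k(x)e_k(y).
\]
Let $\cX$ be the set of adapted processes with paths in $E$. Such a process is progressively measurable, and we represent it by a progressively measurable random field. The choice of representative does not affect any integral below.

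\begin{Definition}
A solution to \eqref{spde} on $[0,T]$ is a process $u\in\cX$ such that for each $t$, almost surely, for almost every $x$,
\begin{equation}\label{mild}
\begin{aligned}
u(t,x)=P_tu_0(x)&+\int_0^t\!\!\int_0^1p_{t-s}(x,y)b(u(s,y))\,dy\,ds\\
&+\int_0^t\!\!\int_0^1p_{t-s}(x,y)\sigma(u(s,y))\,W(ds,dy).
\end{aligned}
\end{equation}
\end{Definition}

For a probabilistically weak solution, the filtered probability space and $W$ may be chosen. A probabilistically strong solution is adapted to the augmented filtration of a given $W$. Pathwise uniqueness means that two solutions with the same filtration, noise and initial value are almost surely equal in $E$.

We use the following hypotheses, in which $z,z'\in\RR$ are arbitrary and all constants are nonnegative.

\medskip
\noindent(H1). $b$ is continuous and $|b(z)|\le c_1|z|\log_+|z|+c_2$.

\medskip
\noindent(H2). With the first term read as $0$ when $z=z'$,
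\[
|b(z)-b(z')|\le c_3|z-z'|\log_+\frac1{|z-z'|}+c_4|z-z'|\log_+(|z|\vee|z'|)+c_5|z-z'|.
\]

\noindent(H3$'$). $\sigma$ is continuous and $|\sigma(z)|\le d(1+|z|)$.

\medskip
\noindent(H4). $|\sigma(z)-\sigma(z')|\le d_3|z-z'|$.

\begin{Remark}
Hypotheses (H1), (H2) and (H4) are those of \cite{SWZ}. Hypothesis (H3) of that paper asks for a continuous $\sigma$ with $|\sigma(z)|\le d_1|z|^\theta+d_2$ for some $\theta\in[0,1)$, so it implies (H3$'$). Both (H2) and (H4) force continuity, and taking $z'=0$ shows that they imply (H1) and (H3$'$) respectively.
\end{Remark}

The following statements contain Theorems 2.4 and 2.5 of \cite{SWZ}.

\begin{Theorem}\label{existence}
Let $u_0\in L^2$ and $T>0$. Under (H1) and (H3$'$), equation \eqref{spde} has a probabilistically weak solution with paths in $C([0,T],L^2)$.
\end{Theorem}

\begin{Theorem}\label{uniqueness}
Let $u_0\in L^2$ and $T>0$. Under (H2) and (H4), solutions to \eqref{spde} with paths in $C([0,T],L^2)$ are pathwise unique.
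\end{Theorem}

\begin{Corollary}\label{strong}
Let $u_0\in L^2$. Under (H2) and (H4), equation \eqref{spde} has a unique probabilistically strong solution with paths in $C(\RR_+,L^2)$.
\end{Corollary}

\section{Preliminaries}

\subsection{Logarithmic inequalities}

The next lemma is the only place where the logarithms are estimated.

\begin{Lemma}\label{log}
Let $\ell\ge1$. Under (H1),
\begin{equation}\label{log1}
|b(z)|\le c_1\ell|z|+c_1e^{-\ell}z^2+c_2.
\end{equation}
Under (H2), with $c=c_3+2c_4+c_5$,
\begin{equation}\label{log2}
|b(z)-b(z')|\le c\ell|z-z'|+ce^{-\ell}(1+|z|^2+|z'|^2).
\end{equation}
\end{Lemma}

\begin{proof}
Since $\log r=\ell+\log(re^{-\ell})$, we have $\log_+r\le\ell+re^{-\ell}$. For \eqref{log1} take $r=|z|$. For \eqref{log2} take $r=1/|z-z'|$ and $r=|z|\vee|z'|$, and note that $|z-z'|(|z|\vee|z'|)\le2(|z|^2+|z'|^2)$.
\end{proof}

In particular $b$ grows at most quadratically. Hence, under (H1) and (H3$'$), the composition maps
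\begin{equation}\label{nem}
b:L^2\to L^1,\qquad \sigma:L^2\to L^2
\end{equation}
are bounded on bounded sets. They are also continuous, because a convergent sequence in $L^2$ has a subsequence that converges almost everywhere and is dominated in $L^2$.

\subsection{Fourier modes of heat convolutions}

Call a pair $(g,h)$ of progressively measurable random fields \emph{admissible} if $\|g(t)\|_{L^1}+\|h(t)\|_{L^2}$ is dominated by a continuous adapted process. For such a pair put
\[
Z(g,h)(t,x)=\int_0^t\!\!\int_0^1p_{t-s}(x,y)\big[g(s,y)\,dy\,ds+h(s,y)\,W(ds,dy)\big].
\]
The function $\sup_y\|p_r(\cdot,y)\|_{L^2}^2\le2\sum_ke^{-2\mu_kr}$ is integrable in $r$. Thus $Z(g,h)(t)$ is a well-defined element of $L^2$. After stopping, the ordinary and stochastic Fubini theorems \cite[Chapter 2]{W} show that its $k$th Fourier coefficient is
\begin{equation}\label{modes}
Z_k(t)=e^{-\mu_kt}\int_0^te^{\mu_ks}\,dM_k(s),
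\end{equation}
where
\[
M_k(t)=\int_0^t\!\!\int_0^1e_k(y)\big[g(s,y)\,dy\,ds+h(s,y)\,W(ds,dy)\big].
\]
We always use the version $Z(g,h)=\sum_kZ_ke_k$ with each $Z_k$ continuous. By \eqref{modes}, for any stopping time $\tau$,
\begin{equation}\label{local}
Z(g,h)(t)=Z(\mathbf 1_{[0,\tau)}g,\mathbf 1_{[0,\tau)}h)(t)\qquad\text{for all }t\le\tau.
\end{equation}

We will need Kolmogorov's continuity theorem in the following form; see \cite[Appendix A]{FV}, and note that $\frac13<\frac12-\frac18$. If a continuous real process $N$ on $[0,T]$ satisfies $\EE|N(t)-N(s)|^8\le a^8|t-s|^4$ for all $s,t$, then
\begin{equation}\label{kolm}
\EE\Big[\Big(\sup_{s<t}\frac{|N(t)-N(s)|}{(t-s)^{1/3}}\Big)^2\Big]\le C_Ta^2.
\end{equation}

\section{A priori estimates}

Let $\lambda\ge0$. A \emph{barrier of rate $\lambda$} is a deterministic function $R\in C^1([0,T])$ with $R>0$ and $R'\ge\lambda R$. We first estimate heat convolutions relative to a barrier.

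\begin{Lemma}\label{conv}
Let $R$ be a barrier of rate $\lambda$, let $A$ be a constant, and let $(g,h)$ be admissible with
\begin{equation}\label{size}
\|g(t)\|_{L^1}+\|h(t)\|_{L^2}\le AR(t)\qquad\text{for all }t.
\end{equation}
\begin{enumerate}
\item[(i)] $Z(g,h)$ belongs to $\cX$, and
\[
\EE\Big[\sup_{t\le T}\frac{\|Z(g,h)(t)\|_{L^2}^2}{R(t)^2}\Big]\le C_TA^2(1+\lambda)^{-1/6}.
\]
\item[(ii)] For $R\equiv1$ and fixed $A$, the family of all such $Z(g,h)$ is tight in $E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Put $N_k(t)=\int_0^tR(s)^{-1}dM_k(s)$. By \eqref{size} and $|e_k|\le\sqrt2$, the drift of $N_k$ is Lipschitz in time with constant $\sqrt2A$, and its quadratic variation is Lipschitz with constant $2A^2$. The BDG inequality gives $\EE|N_k(t)-N_k(s)|^8\le C_TA^8|t-s|^4$. By \eqref{kolm}, the $\frac13$-H\"older seminorm $H_k$ of $N_k$ therefore satisfies
\begin{equation}\label{holder}
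\EE H_k^2\le C_TA^2\qquad\text{for all }k.
\end{equation}

Fix $k$ and $t$, and let $\phi(s)=e^{-\mu_k(t-s)}R(s)/R(t)$. Then $\phi'\ge(\lambda+\mu_k)\phi>0$ and $\phi(t)=1$. So $\nu(ds)=\phi(0)\delta_0(ds)+\phi'(s)\,ds$ is a probability measure on $[0,t]$, and
\[
\int(t-s)\,\nu(ds)=\int_0^t\phi(s)\,ds\le\frac1{\lambda+\mu_k}\int_0^t\phi'(s)\,ds\le\frac1{\lambda+\mu_k}.
\]
Integration by parts in \eqref{modes} gives, almost surely for all $t$,
\[
\frac{Z_k(t)}{R(t)}=N_k(t)-\int_0^tN_k(s)\phi'(s)\,ds=\int\big(N_k(t)-N_k(s)\big)\,\nu(ds).
\]
The last integrand is at most $H_k(t-s)^{1/3}$ in absolute value. Hence, by H\"older's inequality,
\begin{equation}\label{modebound}
\sup_{t\le T}\frac{|Z_k(t)|}{R(t)}\le H_k(\lambda+\mu_k)^{-1/3}.
\end{equation}
Since $\mu_k\ge1+k^2$,
\[
\sum_{k\ge1}(\lambda+\mu_k)^{-2/3}\le\int_0^\infty\frac{dr}{(1+\lambda+r^2)^{2/3}}
=(1+\lambda)^{-1/6}\int_0^\infty\frac{dr}{(1+r^2)^{2/3}}.
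\]
Now square \eqref{modebound}, sum over $k$ and use \eqref{holder}. This proves the stated inequality. It also shows that $\sum_k\sup_tZ_k(t)^2<\infty$ almost surely, so that $\sum_kZ_ke_k$ converges in $E$.

(ii) Here $\lambda=0$. By \eqref{holder}, the event $\{\sum_kk^{-7/6}H_k^2\le L\}$ has probability at least $1-C_TA^2/L$. On this event, \eqref{modebound} gives
\[
\sum_{k>m}\sup_{t\le T}Z_k(t)^2\le\sum_{k>m}k^{-4/3}H_k^2\le Lm^{-1/6}\qquad\text{for all }m\ge1.
\]
On the same event, \eqref{modebound} and the identity $Z_k(t)=N_k(t)-\mu_k\int_0^tZ_k(s)\,ds$ bound the $C^{1/3}([0,T])$-norm of $Z_k$ in terms of $k$, $L$ and $T$. By the Arzel\`a--Ascoli theorem for the first $m$ modes, these two bounds define a totally bounded subset of $E$. Its closure is compact and depends only on $L$ and $T$.
\end{proof}

By stopping and \eqref{local}, $Z(g,h)\in\cX$ for every admissible pair. Under (H1) and (H3$'$), the continuity of the maps \eqref{nem} therefore allows us to define
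\[
\Phi:\cX\to\cX,\qquad \Phi(v)(t)=P_tu_0+Z(b(v),\sigma(v))(t).
\]
The solutions to \eqref{spde} are exactly the fixed points of $\Phi$.

We come to the barrier estimate.

\begin{Lemma}\label{barrier}
Let $R$ be a barrier of rate $\lambda$. Let $X(t)=P_tx_0+Z(g,h)(t)$, where $(g,h)$ is admissible and $\|x_0\|_{L^2}\le R(0)/2$, and set
\[
\tau=\inf\{t:\|X(t)\|_{L^2}\ge R(t)\}.
\]
Let $\rho$ be a stopping time, $A$ a constant, and $f_1,f_2\ge0$ progressively measurable fields such that, for $t<\tau\wedge\rho$,
\begin{gather*}
|g(t)|\le f_1(t)+f_2(t),\\
\|f_1(t)\|_{L^2}\le\tfrac12R'(t),\qquad
\|f_2(t)\|_{L^1}+\|h(t)\|_{L^2}\le AR(t).
\end{gather*}
Then
\[
\PP(\tau\le\rho\wedge T)\le C_TA^2(1+\lambda)^{-1/6}.
\]
\end{Lemma}

\begin{proof}
Put $\chi=\mathbf 1_{[0,\tau\wedge\rho)}$, $g_1=(g\wedge f_1)\vee(-f_1)$ and $g_2=g-g_1$. Then $\chi|g_i|\le\chi f_i$ for $i=1,2$. As $P_t$ is a contraction on $L^2$,
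\[
\|P_tx_0+Z(\chi g_1,0)(t)\|_{L^2}\le\frac12R(0)+\frac12\int_0^tR'(s)\,ds=\frac12R(t).
\]
On $\{\tau\le\rho\wedge T\}$ we have $\|X(\tau)\|_{L^2}\ge R(\tau)$, so \eqref{local} forces
\[
\|Z(\chi g_2,\chi h)(\tau)\|_{L^2}\ge\tfrac12R(\tau).
\]
The pair $(\chi g_2,\chi h)$ satisfies \eqref{size}. The claim now follows from Lemma \ref{conv}(i) and Chebyshev's inequality.
\end{proof}

A large barrier gives the a priori bound.

\begin{Theorem}\label{apriori}
Assume (H1) and (H3$'$). Then $\PP(\|\Phi(v)\|_E\ge M)\to0$ as $M\to\infty$, uniformly over all $v\in\cX$ that satisfy
\begin{equation}\label{past}
\|v(t)\|_{L^2}\le\sup_{s\le t}\|\Phi(v)(s)\|_{L^2}\qquad\text{for all }t.
\end{equation}
\end{Theorem}

\begin{proof}
Take $\lambda\ge1$ with $e^\lambda\ge2\|u_0\|_{L^2}$, and set
\[
K=2c_1+1,\qquad \ell(t)=\lambda e^{Kt},\qquad R=e^{\ell}.
\]
Then $R\ge1$ and $R'=K\ell R\ge\lambda R$. We apply Lemma \ref{barrier} to $X=\Phi(v)$ with $\rho=\infty$. By \eqref{log1} we may take
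\[
f_1=c_1\ell|v|,\qquad f_2=c_1v^2/R+c_2.
\]
Since $R$ increases, \eqref{past} gives $\|v(t)\|_{L^2}\le R(t)$ for $t<\tau$. At such times,
\[
\|f_1\|_{L^2}\le c_1\ell R\le\tfrac12R',\qquad
\|f_2\|_{L^1}+\|\sigma(v)\|_{L^2}\le(c_1+c_2+2d)R.
\]
Therefore
\[
\PP\big(\|\Phi(v)\|_E\ge\exp(\lambda e^{KT})\big)\le\PP(\tau\le T)\le C_T(c_1+c_2+2d)^2(1+\lambda)^{-1/6}.
\]
Let $\lambda\to\infty$.
\end{proof}

\begin{Remark}
This also excludes blow-up in $L^2$, as in \cite{DKZ,SWZ}. Suppose that $u$ solves \eqref{mild} up to the first time $\tau_M$ at which $\|u\|_{L^2}$ reaches $M$, and put $v=u(\cdot\wedge\tau_M)$. Then $\Phi(v)=u$ up to $\tau_M$, so \eqref{past} holds and $\PP(\tau_M\le T)\to0$. The moment bounds that \cite{SWZ} obtains along the way for sublinear $\sigma$ are neither used nor reproved here.
\end{Remark}

\section{Existence of weak solutions}

Assume (H1) and (H3$'$). We keep the coefficients and introduce a delay. For $n\ge1$ let $(D_nv)(t)=v((t-\frac1n)\vee0)$. There is a process $u_n\in\cX$ with
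\begin{equation}\label{delay}
u_n=D_n\Phi(u_n).
\end{equation}
Indeed, set $v_0(t)=u_0$ and $v_{j+1}=D_n\Phi(v_j)$. By \eqref{local} and induction, $v_{j+1}(t)=v_j(t)$ for $t\le(j+1)/n$. So the iteration becomes stationary after finitely many steps.

\begin{Lemma}\label{tight}
The sequence $\Phi(u_n)$ is tight in $E$, and $\|u_n-\Phi(u_n)\|_E\to0$ in probability.
\end{Lemma}

\begin{proof}
By \eqref{delay}, each $u_n$ satisfies \eqref{past}. Let $\epsilon>0$. By Theorem \ref{apriori} there is an $M$ such that $\tau_n=\inf\{t:\|\Phi(u_n)(t)\|_{L^2}\ge M\}$ satisfies $\PP(\tau_n\le T)\le\epsilon$ for all $n$. On $\{\tau_n>T\}$,
\[
\Phi(u_n)(t)=P_tu_0+Z\big(\mathbf 1_{[0,\tau_n)}b(u_n),\mathbf 1_{[0,\tau_n)}\sigma(u_n)\big)(t)\qquad\text{for all }t.
\]
Since $\|u_n(t)\|_{L^2}\le M$ for $t<\tau_n$, the two arguments of $Z$ are bounded in $L^1$ and $L^2$ respectively, by a constant independent of $n$. The right-hand side is thus tight by Lemma \ref{conv}(ii). As $\epsilon$ is arbitrary, so is $\Phi(u_n)$.

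Compact subsets of $E$ are equicontinuous, so $\|D_nv-v\|_E\to0$ uniformly on each of them. Together with \eqref{delay} and tightness, this gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{existence}]
Identify $W$ with its Brownian sheet. By Lemma \ref{tight} and Prokhorov's theorem, a subsequence of $(\Phi(u_n),W)$ converges in law in $E\times C([0,T]\times[0,1])$ to some $(\tilde u,\widetilde W)$. Along this subsequence $(u_n,W)$ has the same limit. By Lemma \ref{limit} in the Appendix, $\widetilde W$ is a Brownian sheet for the augmented filtration of $(\tilde u,\widetilde W)$.

Fix $t$ and $k$. For $v\in\cX$, formula \eqref{modes} gives
\begin{equation}\label{defect}
\langle\Phi(v)(t)-v(t),e_k\rangle=G(v)+\int_0^t\!\!\int_0^1\psi(s,v(s))(y)\,W(ds,dy),
\end{equation}
where $\psi(s,f)=e^{-\mu_k(t-s)}e_k\,\sigma(f)$ and
\[
G(v)=\langle P_tu_0-v(t),e_k\rangle+\int_0^te^{-\mu_k(t-s)}\langle b(v(s)),e_k\rangle\,ds.
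\]
The maps $G:E\to\RR$ and $\psi:[0,T]\times L^2\to L^2$ are continuous because the maps \eqref{nem} are. For $v=u_n$, the left-hand side of \eqref{defect} tends to $0$ in probability. By Lemma \ref{limit}, the right-hand side converges in law to the same expression in $(\tilde u,\widetilde W)$, which must therefore vanish almost surely. This holds for all $k$ and $t$, so $(\tilde u,\widetilde W)$ satisfies \eqref{mild}.
\end{proof}

\section{Pathwise uniqueness}

We now use a small barrier. Allowing a vanishing error in the equation will give strong existence as well. Call a sequence $(v_n)$ in $\cX$ an \emph{approximate solution} if $\|v_n\|_E$ is bounded in probability and $\|v_n-\Phi(v_n)\|_E\to0$ in probability.

\begin{Lemma}\label{stable}
Assume (H2) and (H4). If $(v_n)$ and $(w_n)$ are approximate solutions, then $\|v_n-w_n\|_E\to0$ in probability.
\end{Lemma}

\begin{proof}
Fix $M,\lambda\ge1$. With $c$ as in Lemma \ref{log}, set
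\[
K=4c+1,\qquad \ell(t)=\lambda e^{K(T-t)},\qquad R=e^{-\ell}.
\]
Then $R\le e^{-\lambda}$ and $R'=K\ell R\ge\lambda R$. We apply Lemma \ref{barrier} to
\[
X=\Phi(v_n)-\Phi(w_n)=Z\big(b(v_n)-b(w_n),\,\sigma(v_n)-\sigma(w_n)\big).
\]
For $\rho$ we take the first time $\rho_n$ at which
\[
\|v_n\|_{L^2}^2+\|w_n\|_{L^2}^2\ge M\quad\text{or}\quad
\|v_n-\Phi(v_n)\|_{L^2}+\|w_n-\Phi(w_n)\|_{L^2}\ge R(0).
\]
By \eqref{log2} we may take
\[
f_1=c\ell|v_n-w_n|,\qquad f_2=cR\,(1+v_n^2+w_n^2).
\]
Before $\tau\wedge\rho_n$ we have $\|v_n-w_n\|_{L^2}\le R+R(0)\le2R$, and hence
\[
\|f_1\|_{L^2}\le2c\ell R\le\tfrac12R',\qquad
\|f_2\|_{L^1}+\|\sigma(v_n)-\sigma(w_n)\|_{L^2}\le A_MR,
\]
where $A_M=c(1+M)+2d_3$ does not depend on $\lambda$ or $n$.

If $\tau\wedge\rho_n>T$, then $\|v_n-w_n\|_E\le2e^{-\lambda}$. Otherwise $\tau\le\rho_n\wedge T$ or $\rho_n\le T$. The probability that the second condition in the definition of $\rho_n$ is ever met tends to $0$ as $n\to\infty$. So, given $\delta>0$, Lemma \ref{barrier} yields
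\begin{align*}
\limsup_{n\to\infty}\PP(\|v_n-w_n\|_E>\delta)
&\le C_TA_M^2(1+\lambda)^{-1/6}\\
&\quad+\sup_n\PP\big(\|v_n\|_E^2+\|w_n\|_E^2\ge M\big)
\end{align*}
as soon as $2e^{-\lambda}\le\delta$. Let $\lambda\to\infty$, and then $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniqueness}]
Given two solutions $v$ and $w$, apply Lemma \ref{stable} to the constant sequences $v_n=v$ and $w_n=w$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{strong}]
Construct the processes \eqref{delay} in the augmented filtration of $W$. By Lemma \ref{tight}, every subsequence of $(u_n)$ is an approximate solution. Lemma \ref{stable}, applied to pairs of subsequences, shows that $(u_n)$ is Cauchy in probability in $E$. Let $u\in\cX$ be its limit. Then $G(u_n)\to G(u)$ in $\RR$ and $\psi(\cdot,u_n)\to\psi(\cdot,u)$ in $E$, both in probability. The stochastic integrals in \eqref{defect} converge as well, by \eqref{lenglart} below, so $\Phi(u)=u$. By Theorem \ref{uniqueness}, the solutions for $T=1,2,\dots$ are consistent and define the unique solution on $\RR_+$.
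\end{proof}

\section{Appendix}

For completeness we prove the standard convergence result used in Section 5. Let $h$ be progressively measurable and almost surely square integrable on $Q=[0,t]\times[0,1]$. Stopping when the integral of $h^2$ reaches $\eta$ and using the It\^o isometry gives
\begin{equation}\label{lenglart}
\PP\Big(\Big|\int_Qh\,dW\Big|>\delta\Big)\le\frac{\eta}{\delta^2}+\PP\big(\|h\|_{L^2(Q)}^2\ge\eta\big),\qquad\delta,\eta>0.
\end{equation}

\begin{Lemma}\label{limit}
Let $v_n\in\cX$, and suppose that $(v_n,W)$ converges in law to $(\tilde v,\widetilde W)$ in $E\times C([0,T]\times[0,1])$. Then $\widetilde W$ is a Brownian sheet for the augmented filtration of $(\tilde v,\widetilde W)$. Moreover, let $G:E\to\RR$ and $\psi:[0,T]\times L^2\to L^2$ be continuous, and write $\Psi(v)(s)=\psi(s,v(s))$. Then
\[
G(v_n)+\int_Q\Psi(v_n)\,dW\longrightarrow G(\tilde v)+\int_Q\Psi(\tilde v)\,d\widetilde W\qquad\text{in law}.
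\]
\end{Lemma}

\begin{proof}
For each $r$, the increments of $W$ after time $r$ are independent of the restriction of $(v_n,W)$ to $[0,r]$. Independence is preserved by convergence in law, and it extends to the augmented filtration because $\widetilde W$ is continuous. This proves the first assertion.

For $f\in E$, let $\pi_mf$ be the step function on $Q$ whose value on the rectangle $(\frac{it}m,\frac{(i+1)t}m]\times(\frac jm,\frac{j+1}m]$ is the mean of $f(\frac{it}m)$ over $(\frac jm,\frac{j+1}m]$. The linear maps $\pi_m:E\to L^2(Q)$ have norm at most $\sqrt t$, and $\pi_mf\to f$ in $L^2(Q)$ for each $f\in E$. This convergence is therefore uniform on compact subsets of $E$. Since $\Psi:E\to E$ is continuous, the sequence $\Psi(v_n)$ is tight. By \eqref{lenglart}, for every $\delta>0$,
\begin{equation}\label{riemann}
\lim_{m\to\infty}\sup_n\PP\Big(\Big|\int_Q\big(\Psi(v_n)-\pi_m\Psi(v_n)\big)\,dW\Big|>\delta\Big)=0,
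\end{equation}
and likewise for $(\tilde v,\widetilde W)$.

For fixed $m$, the integral $\int_Q\pi_m\Psi(v)\,dW$ is a finite sum of rectangular increments of $W$, with coefficients that depend continuously on $v\in E$. It is thus a continuous function of $(v,W)$. So the asserted convergence holds with $\pi_m\Psi$ in place of $\Psi$. To finish, test against a bounded Lipschitz function and let $m\to\infty$, using \eqref{riemann}.
\end{proof}

\end{document}
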